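\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\med}{median}

\title{Detecting all virtual homomorphisms with a single metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ron-George and Yadin proved that a finitely generated group virtually surjects onto $\Z$ exactly when the metric-functional boundary of some Banach metric contains a finite orbit. We show that one Banach metric detects all virtual homomorphisms at once, and that it may be chosen to differ from any given word metric by an additive error of arbitrarily slow growth. A bounded error does not suffice, even for metabelian groups. For groups of subexponential growth, we prove that each virtual homomorphism is already detected by some Cayley graph.
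\end{abstract}

\maketitle

\section{Introduction}

The hard step in Gromov's theorem on groups of polynomial growth \cite{Gromov81} is to produce, from geometric information alone, a non-trivial homomorphism from a finite index subgroup to $\Z$. Such a map is called a {\em virtual homomorphism}. The same step is a natural target in any approach to Grigorchuk's gap conjecture \cite{Grigorchuk90}. Karlsson \cite{Karlsson} observed that a finite orbit in the metric-functional boundary of a Cayley graph yields a virtual homomorphism, and Tointon and Yadin \cite{TY16} used this for groups of linear growth.

To judge the reach of this method, one needs to know which virtual homomorphisms appear in a boundary. Walsh \cite{Walsh} found finite orbits for all Cayley graphs of infinite nilpotent groups. On the other hand, Ron-George and Yadin \cite{RY24} showed that there are none for Cayley graphs of non-elementary hyperbolic groups. This led them to a larger class of metrics, the {\em Banach metrics}. Their main theorem says that a group has a virtual homomorphism if and only if some Banach metric on it has a finite orbit in its boundary.

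The metric of \cite{RY24} is built from one virtually Abelian quotient, equipped with a special generating set. The construction does not prescribe which virtual homomorphism is found, and it controls distances only up to a multiplicative constant. It also leaves open whether Banach metrics are needed for the groups of small growth that motivate them. The later paper \cite{BRY} characterizes the Cayley graphs with finitely many Busemann points, but we know of no improvement of the detection theorem itself.

We strengthen that theorem in all of these respects.
\begin{itemize}
\item A single Banach metric detects {\em every} virtual homomorphism, on all finite index subgroups simultaneously. It can be obtained from {\em any} Cayley metric by adding an error that tends to infinity as slowly as one likes. This is our main result, Theorem \ref{thm:main}.
\item If the group has no free subsemigroup of rank two, for instance if its growth is subexponential, then each virtual homomorphism is detected by a {\em Cayley graph} (Theorem \ref{thm:Cayley}).
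\item The error in the first result cannot be made bounded, and the second result does not extend to amenable groups. The metabelian group $(\Z/2\Z) \wr \Z^2$ shows both (Theorem \ref{thm:lamp}).
\item In a virtually nilpotent group, a bounded change of any Cayley metric is enough to create a finite orbit (Theorem \ref{thm:nilp}).
\end{itemize}

The next section contains the definitions and the exact statements.

\section{Background}

\subsection{Metric-functionals}

Throughout, $G$ is an infinite finitely generated group and $S$ is a finite symmetric generating set. The associated word metric $d_S$ is called a \define{Cayley metric}, and $|x| = |x|_S = d_S(1,x)$. Balls and Lipschitz constants refer to $d_S$.

Let $D$ be a left-invariant, integer valued metric on $G$ with finite balls. Write $|x|_D = D(1,x)$ and $b_x(y) = D(x,y) - D(x,1)$, so that
$$ b_{x^{-1}}(y) = |xy|_D - |x|_D . $$
The \define{metric-functional boundary} $\p(G,D)$ consists of the pointwise limits of sequences $(b_{x_n})_n$ that are not themselves of the form $b_x$. Every sequence $(b_{x_n})_n$ has a convergent subsequence. We use two elementary facts repeatedly. If $b_{x_n} \to h \in \p(G,D)$ then $|x_n| \to \infty$, since otherwise $(x_n)_n$ has a constant subsequence. Also, a limit that is unbounded from below lies in $\p(G,D)$, since $b_x \geq -|x|_D$.

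For a Cayley metric, every limit along a sequence with $|x_n| \to \infty$ is unbounded from below \cite[Lemma 3.1]{RY24}. The functions $b_x$ converge along each geodesic ray, and the limits so obtained are the \define{Busemann points}.

\subsection{Action on the boundary}

The formula $x.h(y) = h(x^{-1}y) - h(x^{-1})$ defines an action of $G$ on functions vanishing at $1$, and this action preserves $\p(G,D)$. A subgroup $H$ fixes $h$ exactly when
$$ h(uy) = h(u) + h(y) \qquad \text{for all } u \in H, \ y \in G . $$

\begin{definition}
A \define{virtual homomorphism} of $G$ is a non-trivial homomorphism $\chi : H \to \Z$, where $H \leq G$ has finite index. A metric $D$ \define{detects} $\chi$ if some $h \in \p(G,D)$ has a finite orbit and agrees with a positive multiple of $\chi$ on a finite index subgroup of $H$.
\end{definition}

Multiples have to be allowed because $|h(y)| \leq |y|_D$. To fix the scale, for a homomorphism $\chi : H \to \R$ on a finite index subgroup we put
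$$ \|\chi\|_S = \sup_{1 \neq u \in H} \frac{|\chi(u)|}{|u|} . $$
By Lemma \ref{lem:cycles}, for any virtual homomorphism $\chi$, the function $\chi/\|\chi\|_S$ restricts to a virtual homomorphism of norm $1$ on some finite index subgroup.

\subsection{Banach metrics}

\begin{definition}[\cite{RY24}]
A \define{Banach metric} on $G$ is a left-invariant, integer valued metric $D$ with finite balls, quasi-isometric to a Cayley metric, such that all elements of $\p(G,D)$ are unbounded functions.
\end{definition}

The last condition guarantees that a boundary point with finite orbit restricts to a virtual homomorphism on its stabilizer.

Suppose that $D$ is left-invariant and integer valued, and that $|D - d_S| \leq K$. Passing to subsequences, we see that
\begin{equation} \label{eqn:rough}
\text{each $h \in \p(G,D)$ is uniformly within $2K$ of an element of $\p(G,d_S)$}
\end{equation}
(compare \cite[Section 1.2]{BT24}). In particular such a $D$ is a Banach metric.

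\subsection{Detection of virtual homomorphisms}

Our main theorem is as follows.

\begin{theorem} \label{thm:main}
Let $d_S$ be any Cayley metric on an infinite finitely generated group $G$, and let $\omega : \N \to [1,\infty)$ be any function tending to infinity. There is a Banach metric $D$ on $G$ with the following properties.
\begin{enumerate}
\item For all $x,y \in G$,
$$ d_S(x,y) \leq D(x,y) \leq d_S(x,y) + \omega(d_S(x,y)) . $$
\item For every virtual homomorphism $\chi : H \to \Z$ with $\|\chi\|_S = 1$, there exists $h \in \p(G,D)$ that is fixed by $H$ and satisfies $h|_H = \chi$.
\end{enumerate}
In particular, $D$ detects every virtual homomorphism of $G$.
\end{theorem}

We prove this in Section \ref{scn:detection}.

Theorem \ref{thm:main} contains the main theorem of \cite{RY24}, including the assertion that a surjection $\chi : G \to \Z$ gives a fixed point. Indeed, pick $t$ with $\chi(t) = 1$. Then $\chi$ has norm $1$ for the generating set formed by $t$, the elements $st^{-\chi(s)}$ with $s \in S$, and their inverses.

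The final question of \cite{RY24} asks whether the unboundedness condition in the definition of a Banach metric follows from the other conditions. Our construction shows that it does not, on any group; see Corollary \ref{cor:zero}.

\subsection{Detection in Cayley graphs}

One cannot expect a single Cayley graph to detect everything: for $\Z^2$ its boundary has only finitely many orbits \cite{Develin}. For small groups, however, Cayley graphs detect the virtual homomorphisms one at a time.

We say that $G$ has \define{no free subsemigroup} if, for all $p,q \in G$, two distinct positive words in two letters take the same value at $(p,q)$. Groups of subexponential growth have this property, since there are $2^n$ positive words of length $n$.

\begin{theorem} \label{thm:Cayley}
Let $G$ be a finitely generated group with no free subsemigroup, and let $\chi$ be a virtual homomorphism of $G$. Every finite symmetric generating set $S$ is contained in a finite symmetric generating set $T$ such that $d_T$ detects $\chi$. The detecting functional can be taken to be a Busemann point.
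\end{theorem}

The proof is in Section \ref{scn:Cayley}.

The lamplighter group $(\Z/2\Z) \wr \Z$ has a Cayley graph with fixed points in its boundary \cite{JK}, so one might hope that amenability is enough. It is not.

\begin{theorem} \label{thm:lamp}
Let $d_S$ be any Cayley metric on $G = (\Z/2\Z) \wr \Z^2$. If $D$ is a Banach metric with $D - d_S$ bounded, then $\p(G,D)$ contains no finite orbit. In particular, this holds for $D = d_S$.
\end{theorem}

This group surjects onto $\Z$. Hence the assumption $\omega \to \infty$ in Theorem \ref{thm:main} cannot be replaced by any constant bound, whichever generating set is used. Theorem \ref{thm:lamp} is proved in Section \ref{scn:lamp}.

\subsection{Nilpotent groups}

Ron-George and Yadin conjecture that every Cayley graph of an infinite virtually nilpotent group has a finite orbit in its boundary. They prove that {\em some} Cayley graph has one when the group is virtually Abelian, and report unpublished work of Bodart and Tashiro on all Cayley graphs of such groups. For general virtually nilpotent groups they obtain only a Banach metric.

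We do not settle this conjecture. Theorem \ref{thm:Cayley} shows that its conclusion holds after finitely many generators are added. The next theorem keeps the generators, and proves the conclusion up to a bounded error.

\begin{theorem} \label{thm:nilp}
Let $d_S$ be any Cayley metric on an infinite, finitely generated, virtually nilpotent group $G$.
\begin{enumerate}
\item There exist $h \in \p(G,d_S)$ and a virtual homomorphism $\chi : H \to \Z$ such that $h - \chi$ is bounded on $H$.
\item There is a Banach metric $D$ such that $D - d_S$ is bounded and $\p(G,D)$ contains a finite orbit.
\end{enumerate}
\end{theorem}

For the proof see Section \ref{scn:nilp}. In (1), for $u \in H$ the Lipschitz function $u.h - h$ is bounded on $H$, hence on $G$. So there is always a finite orbit in the {\em reduced} boundary studied in \cite{BF20, BT24}, which is $\p(G,d_S)$ modulo bounded functions.

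\subsection{Gap conjecture}

The weak gap conjecture of \cite{RY24} predicts that an infinite group of growth at most $\exp(r^\alpha)$, with $\alpha < \frac12$, has a Banach metric with a finite orbit in its boundary. The following immediate consequence of Theorem \ref{thm:Cayley} shows that this conjecture is equivalent to its version for Cayley graphs.

\begin{corollary}
For an infinite finitely generated group $G$ of subexponential growth, the following are equivalent.
\begin{itemize}
\item $G$ has a virtual homomorphism.
\item Some Banach metric on $G$ has a finite orbit in its boundary.
\item Some Cayley graph of $G$ has a finite orbit of Busemann points.
\end{itemize}
\end{corollary}

\subsection{Open questions}

Besides the removal of the bounded error in Theorem \ref{thm:nilp}, two problems suggest themselves.

\begin{ques}
Does every infinite virtually polycyclic group have a Cayley graph with a finite orbit in its boundary?
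\end{ques}

\begin{ques}
Suppose that a Banach metric at bounded distance from a Cayley metric has a finite orbit in its boundary. Must some Cayley metric on the same group have one?
\end{ques}

\section{Metric-functionals and Lipschitz functions}

\subsection{Basic properties of virtual homomorphisms}

The first lemma is the familiar decomposition of a closed walk in a finite Schreier graph into short cycles. It is used in a similar way for virtually Abelian groups in \cite{BRY}.

\begin{lemma} \label{lem:cycles}
Let $H \leq G$ have finite index. There exist $u_1, \ldots, u_k \in H$, positive integers $l_1, \ldots, l_k$ and a constant $C$ such that $|u_i^n| \leq n l_i + C$ for all $i$ and all $n \geq 0$, and
$$ \|\chi\|_S = \max_i \frac{\chi(u_i)}{l_i} \qquad \text{for all } \chi \in \Hom(H,\R) . $$
Moreover, $\|\chi\|_S$ does not change when $\chi$ is restricted to a finite index subgroup.
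\end{lemma}

\begin{proof}
Let $q = [G:H]$. Let $(u_i,l_i)$ run over all pairs $(awa^{-1}, l)$ such that $|a| \leq q$, $1 \leq l \leq q$, $w$ is a product of $l$ elements of $S$, and $awa^{-1} \in H$. The bound on $|u_i^n|$ holds with $C = 2q$. Put $\lambda = \max_i \chi(u_i)/l_i$.

Suppose that $u = s_1 \cdots s_n \in H$, with $n \geq 1$ and all letters in $S$. There are $0 \leq i < j \leq \min\{n,q\}$ such that $Hs_1 \cdots s_i = Hs_1 \cdots s_j$. With $a = s_1 \cdots s_i$ and $w = s_{i+1} \cdots s_j$ we have
$$ u = (awa^{-1}) \cdot (a s_{j+1} \cdots s_n) , $$
and both factors lie in $H$. Induction on $n$ gives $\chi(u) \leq \lambda n$. Applying this to $u^{-1}$ as well, we get $\|\chi\|_S \leq \lambda$. Conversely, $n\chi(u_i) \leq \|\chi\|_S (n l_i + C)$ for all $n$, so $\lambda \leq \|\chi\|_S$.

The last assertion holds because any $u \in H$ has a positive power $u^m$ in a given finite index subgroup, while $\chi(u^m) = m\chi(u)$ and $|u^m| \leq m|u|$.
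\end{proof}

In particular the norm of a virtual homomorphism $\chi$ is a positive rational number, so $\chi/\|\chi\|_S$ is integer valued on a finite index subgroup.

For $N \lhd G$, $\chi \in \Hom(N,\R)$ and $a \in G$, write $\chi_a(u) = \chi(aua^{-1})$. This homomorphism depends only on the coset $Na$.

\begin{lemma} \label{lem:dominant}
Let $N \lhd G$ have finite index, and let $\chi : N \to \Z$ be a non-trivial homomorphism. There is $t \in N$ such that $\chi(t) > 0$, and $|\chi_a(t)| < \chi(t)$ whenever $\chi_a \neq \pm\chi$.
\end{lemma}

\begin{proof}
The finite group $G/N$ acts on the finite dimensional space $V = \Hom(N,\R)$. Choose an invariant inner product. Consider the set of $\xi \in V^*$ such that $\xi(\chi) > 0$, and $|\xi(\chi_a)| < \xi(\chi)$ whenever $\chi_a \neq \pm\chi$. It is an open cone, and by the Cauchy--Schwarz inequality it contains $\IP{\chi, \cdot}$. The evaluations at elements of $N$ form a lattice of full rank in $V^*$, so one of them lies in this cone.
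\end{proof}

\subsection{Banach metric construction}

Call a function $\ell$ on $G$ \define{symmetric} if $\ell(y^{-1}) = \ell(y)$ for all $y$.

\begin{definition}
A \define{gauge} is a symmetric $1$-Lipschitz function $\ell : G \to \Z$ such that for every $y \in G$ there is $s \in S$ with $\ell(ys) = \ell(y) + 1$.
\end{definition}

A gauge need not be proper or subadditive. Nevertheless, larger and larger pieces of countably many gauges can be inserted into one metric. We place them in thin, widely separated spherical shells, and restore the triangle inequality by adding a slowly growing function of the word length.

\begin{lemma} \label{lem:construction}
Let $\omega : \N \to [1,\infty)$ tend to infinity. For each $m \geq 1$, let $\ell_m : G \to \Z$ be symmetric and $1$-Lipschitz, and let $X_m \subset G$ be infinite.

There exist $x_m \in X_m$ and a left-invariant, integer valued metric $D$ such that
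$d_S \leq D \leq \min\{ 2d_S , \, d_S + \omega(d_S) \}$
and
\begin{equation} \label{eqn:patch}
|x_m y|_D - |x_m|_D = \ell_m(x_m y) - \ell_m(x_m) \qquad \text{whenever } |y| \leq m .
\end{equation}
If all the $\ell_m$ are gauges, then $D$ is a Banach metric.
\end{lemma}

\begin{proof}
Decreasing $\omega$, we may assume that $\omega(n) \leq n$ for $n \geq 1$.

{\bf Step I: the scales.}
Put $c_0 = 0$, $c_m = c_{m-1} + 4m$ and $R_0 = 1$. Choose $x_m \in X_m$ inductively, so far from $1$ that the numbers $R_m = |x_m|$ and $P_m = 2^{-4m} R_m$ satisfy
$$ P_m \geq 2R_{m-1} \qquad \text{and} \qquad \omega(n) \geq 1 + c_m \ \text{ for all } n \geq P_m . $$
The interval $I_m = [R_m - 2m, R_m + 2m]$ is contained in $(R_m/2, 2R_m)$. These intervals are disjoint, and the gaps between them tend to infinity. Define
$$ J = \{ 2^{-i} R_m \ : \ m \geq 1 , \ 1 \leq i \leq 4m \} , \qquad \sigma(n) = 1 + \# (J \cap [0,n]) . $$
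Distinct points of $J$ differ by a factor of at least $2$, so
\begin{equation} \label{eqn:doubling}
\sigma(2n) \leq \sigma(n) + 1 .
\end{equation}
The function $\sigma$ is non-decreasing and equals $1 + c_m$ on $I_m$. It equals $1$ below $P_1$ and is at most $1 + c_m$ on $[P_m, P_{m+1})$. Therefore $\sigma \leq \omega$.

{\bf Step II: a Lipschitz function.}
Let $v_m = R_m - 2m - c_{m-1} = R_m + 2m - c_m$, and
$$ \alpha_m(n) = v_m - 2m + |n - R_m| , \qquad \beta_m(n) = v_m + 2m - |n - R_m| . $$
Define $E : G \to \Z$ as follows. If $|y| \leq R_1 - 2$, put $E(y) = |y|$. If $R_m + 2m \leq |y| \leq R_{m+1} - 2(m+1)$ with $m \geq 1$, put $E(y) = |y| - c_m$. If $|y| \in I_m$, put
$$ E(y) = \med \big\{ \alpha_m(|y|) , \ v_m + \ell_m(y) - \ell_m(x_m) , \ \beta_m(|y|) \big\} . $$
At the endpoints of $I_m$ we have $\alpha_m = \beta_m = v_m$, so the formulas agree where they overlap. Each formula is symmetric and $1$-Lipschitz, and any two adjacent vertices of the Cayley graph are covered by a common formula. Hence $E$ is symmetric and $1$-Lipschitz. As $E(1) = 0$, we get $E(y) \leq |y|$.

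Since $\alpha_m(n) = R_m - c_m + |n - R_m| \geq n - c_m$, we have $E(y) \geq |y| - c_m$ when $|y|$ lies in $I_m$ or in the gap that follows it. Together with Step I, this gives for all $y$
\begin{equation} \label{eqn:sandwich}
|y| + 1 \leq E(y) + \sigma(|y|) \leq |y| + \omega(|y|) .
\end{equation}

{\bf Step III: the metric.}
Set $|1|_D = 0$ and $|y|_D = E(y) + \sigma(|y|)$ for $y \neq 1$, and let $D(x,y) = |x^{-1}y|_D$. We check that $|xy|_D \leq |x|_D + |y|_D$. We may assume that none of $x, y, xy$ is trivial and, taking inverses if necessary, that $|y| \leq |x|$. By \eqref{eqn:doubling} and \eqref{eqn:sandwich},
$$ |xy|_D \leq E(x) + |y| + \sigma(2|x|) \leq |x|_D + |y| + 1 \leq |x|_D + |y|_D . $$
So $D$ is a metric, and \eqref{eqn:sandwich} gives the stated bounds. In particular $D$ has finite balls and is quasi-isometric to $d_S$.

Let $|y| \leq m$. Then $|x_m y|$ is within $m$ of $R_m$, so
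$$ \alpha_m(|x_m y|) \leq v_m - m \leq v_m + \ell_m(x_m y) - \ell_m(x_m) \leq v_m + m \leq \beta_m(|x_m y|) . $$
Thus the median defining $E(x_m y)$ equals its second entry. Since $\sigma$ is constant on $I_m$, we obtain \eqref{eqn:patch}.

{\bf Step IV: unboundedness.}
Assume that all the $\ell_m$ are gauges. Suppose for a contradiction that $h \in \p(G,D)$ satisfies $|h| \leq K$, with $K \in \N$. Put $r_i = 5^{5-i}(K+2)$ for $0 \leq i \leq 5$.

There are elements $z$ of arbitrarily large length such that $|zy|_D - |z|_D = h(y)$ for all $|y| \leq r_0$. Fix such a $z$, and let $B_0$ be the ball of radius $r_0$ around it. We take $|z| \geq 3r_0$, and so large that the lengths of the elements of $B_0$ meet at most one of the intervals $I_m$. By \eqref{eqn:doubling}, $\sigma(|\cdot|)$ varies by at most $1$ on $B_0$. Hence
\begin{equation} \label{eqn:flat}
|E - E(z)| \leq K + 1 \qquad \text{on } B_0 .
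\end{equation}

Each of $\alpha_m, \beta_m$ has two linear pieces, and their increasing pieces are $n - c_m$ and $n - c_{m-1}$, the formulas used in the adjacent gaps. So there are functions $F_1, \ldots, F_5$, each of the form $\pm|\cdot| + \text{const}$ or $\ell_m + \text{const}$, such that at every point of $B_0$ the function $E - E(z)$ equals one of the $F_i$. Each $F_i$ is $1$-Lipschitz. Moreover, for $y \in B_0$ and an integer $0 \leq j \leq r_0$, there is $y'$ with
$$ d_S(y,y') \leq j \qquad \text{and} \qquad |F_i(y') - F_i(y)| = j . $$
For $\pm|\cdot|$, take $j$ steps from $y$ along a geodesic to $1$. For $\ell_m$, apply the definition of a gauge $j$ times.

We now find balls $B_0 \supset B_1 \supset \cdots \supset B_5$ such that $B_i$ has radius $r_i$, and $|F_i| \geq r_i$ on $B_i$ for $i \geq 1$. Let $y$ be the center of $B_{i-1}$, and take $y'$ as above with $j = 4r_i$. At one of the points $y, y'$ we have $|F_i| \geq 2r_i$. The ball $B_i$ of radius $r_i$ around that point is as required, because $r_{i-1} = 5r_i$.

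On $B_5$ all five functions have absolute value at least $K+2$. This contradicts \eqref{eqn:flat}.
\end{proof}

\begin{corollary} \label{cor:zero}
Every infinite finitely generated group has a left-invariant, integer valued metric $D$ with $d_S \leq D \leq 2d_S$ whose boundary contains the zero function.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:construction} with $\ell_m \equiv 0$ and $X_m = G$. Then $b_{x_m^{-1}} \to 0$, whereas every $b_x$ is unbounded.
\end{proof}

\subsection{Virtual homomorphisms} \label{scn:detection}

It remains to obtain each virtual homomorphism of norm $1$ as a limit of translates of a gauge. The auxiliary functions $f,g$ in the next proof are of a standard kind: they are max-plus eigenvectors, also known as weak KAM solutions (see e.g.\ \cite{AGW}).

\begin{lemma} \label{lem:gauge}
Let $\chi : H \to \Z$ be a virtual homomorphism with $\|\chi\|_S = 1$. There exist a gauge $\ell$ and an element $t$ of infinite order such that the limit
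$$ h(y) = \lim_{n \to \infty} \big( \ell(t^n y) - \ell(t^n) \big) $$
exists for all $y \in G$, and $h(uy) = \chi(u) + h(y)$ for all $u \in H$ and $y \in G$.
\end{lemma}

\begin{proof}
Fix a finite index subgroup $N \leq H$ that is normal in $G$. Let $A$ be the subgroup of all $a \in G$ such that $\chi_a = \eps(a) \chi$ on $N$ for some sign $\eps(a) \in \{\pm 1\}$. Let $A_+ = \ker \eps$, and note that $H \leq A_+$.

{\bf Step I.}
We first enlarge $H$, keeping $N$ fixed, so that
\begin{equation} \label{eqn:normal}
aua^{-1} \in H \quad \text{and} \quad \chi(aua^{-1}) = \eps(a)\chi(u) \qquad \text{for all } a \in A , \ u \in H .
\end{equation}
Let $K = N \cap \ker \chi$ and $m = [A_+ : N]$. The subgroup $N/K$ is central of index $m$ in $A_+/K$. The transfer to a central subgroup of index $m$ is the map $x \mapsto x^m$, which is therefore a homomorphism \cite[10.1.3]{Robinson}. So $\tilde\chi(u) = \chi(u^m)/m$ is a homomorphism $A_+ \to \Q$. It extends $\chi$, and $\tilde\chi(aua^{-1}) = \eps(a)\tilde\chi(u)$ for $a \in A$. Replace $H$ by $\tilde\chi^{-1}(\Z)$ and $\chi$ by the restriction of $\tilde\chi$. Then \eqref{eqn:normal} holds, and the norm is still $1$ by Lemma \ref{lem:cycles}.

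{\bf Step II.}
Define
$$ f(y) = \limsup_{u \in H , \ |u| \to \infty} \big( \chi(u) - d_S(u,y) \big) . $$
Since $\chi(u) \leq |u|$, we have $f(y) \leq |y|$. Lemma \ref{lem:cycles} provides $u_i$ with $\chi(u_i) = l_i$, and its powers show that $f(y) \geq -C - |y|$. So $f$ is integer valued and $1$-Lipschitz, and a change of variable gives $f(uy) = \chi(u) + f(y)$ for $u \in H$.

For a given $y$, infinitely many $u \in H$ satisfy $\chi(u) - d_S(u,y) = f(y)$. Infinitely many of these are reached from $y$ by geodesics with the same first step $s \in S$. For this $s$ we get $f(ys) = f(y) + 1$.

Apply the same construction to $-\chi$ and change the sign of the result. This gives a $1$-Lipschitz function $g : G \to \Z$ such that $g(uy) = \chi(u) + g(y)$ for $u \in H$, and such that for every $y$ there is $s \in S$ with $g(ys) = g(y) - 1$.

{\bf Step III.}
Put
\begin{equation} \label{eqn:gauge}
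\ell(y) = \max_{a \in G} \ \max \big\{ f(ay) - g(a) , \ f(a) - g(ay) \big\} .
\end{equation}
The two terms depend only on the coset $Na$, so $\ell$ is a maximum of finitely many $1$-Lipschitz functions. The substitution $a \mapsto ay^{-1}$ shows that $\ell(y) = \ell(y^{-1})$. By Step II, a term attaining the maximum at $y$ increases by $1$ at some neighbor of $y$. Thus $\ell$ is a gauge.

{\bf Step IV.}
Let $t \in N$ be given by Lemma \ref{lem:dominant} for $\chi|_N$. Since $at^ny = (at^na^{-1})ay$, the terms in the maximum defining $\ell(t^ny)$ are
$$ n\chi_a(t) + f(ay) - g(a) \qquad \text{and} \qquad -n\chi_a(t) + f(a) - g(ay) . $$
The largest coefficient of $n$ is $\chi(t)$. It occurs in the first term exactly for $a \in A_+$, and in the second exactly for $a \in A \setminus A_+$. So for fixed $y$ and large $n$ we have $\ell(t^ny) = n\chi(t) + k(y)$, where
$$ k(y) = \max \Big( \{ f(ay) - g(a) : a \in A_+ \} \cup \{ f(a) - g(ay) : a \in A \setminus A_+ \} \Big) . $$
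Let $u \in H$. By \eqref{eqn:normal} and the identity $auy = (aua^{-1})ay$, replacing $y$ by $uy$ adds $\chi(u)$ to every term of this maximum. Hence $h = k - k(1)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ has no virtual homomorphism, take $D = d_S$. Otherwise the virtual homomorphisms of norm $1$ form a non-empty countable set, since $G$ has countably many finite index subgroups and each is finitely generated. For each such $\chi$, fix $\ell_\chi, t_\chi, h_\chi$ as in Lemma \ref{lem:gauge}. Choose a sequence $(\chi_m)_{m \geq 1}$ in which each such $\chi$ appears infinitely often, and put $\ell_m = \ell_{\chi_m}$. The set
$$ X_m = \{ x \in G \ : \ \ell_m(xy) - \ell_m(x) = h_{\chi_m}(y) \text{ for all } |y| \leq m \} $$
contains all large powers of $t_{\chi_m}$, so it is infinite.

Lemma \ref{lem:construction} gives a Banach metric $D$ satisfying (1), and points $x_m$ such that $b_{x_m^{-1}}$ agrees with $h_{\chi_m}$ on the ball of radius $m$. Fix $\chi : H \to \Z$ of norm $1$. Along the indices $m$ with $\chi_m = \chi$ we have $b_{x_m^{-1}} \to h_\chi$. This function is fixed by $H$ and restricts to $\chi$. It is therefore unbounded from below, so it lies in $\p(G,D)$. This proves (2).

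The final assertion follows by applying (2) to a suitable restriction of $\chi/\|\chi\|_S$.
\end{proof}

\section{Groups without free subsemigroups} \label{scn:Cayley}

In this section we prove Theorem \ref{thm:Cayley}. We use an idea of Walsh \cite{Walsh}: if all positive words in a set $U$ of generators are geodesic, and any two of them have a common extension in the group, then $\IP{U}$ fixes a Busemann point. Walsh finds $U$ on a facet of a polytope and obtains common extensions from nilpotency. Here Lemma \ref{lem:dominant} lets us build a suitable $U$ for a prescribed virtual homomorphism, and the absence of free subsemigroups supplies the common extensions.

The following lemma is known \cite{LMR}. The argument, which we recall, goes back to Milnor \cite{Milnor68} and Rosset \cite{Rosset}.

\begin{lemma} \label{lem:kernel}
Let $N$ be a finitely generated group with no free subsemigroup. The kernel $K$ of a non-trivial homomorphism $\chi : N \to \Z$ is finitely generated.
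\end{lemma}

\begin{proof}
Choose $z$ such that $\chi(z)$ generates $\chi(N)$. Then $K$ is generated by the $\IP{z}$-conjugates of finitely many of its elements. So it suffices to show that for $x \in K$ the elements $x_i = z^i x z^{-i}$, $i \in \Z$, generate a finitely generated group.

Two distinct positive words take the same value at $(z, xz)$. Applying $\chi$ shows that they have the same length $n$. Hence
$$ x_0^{e_0} \cdots x_{n-1}^{e_{n-1}} = x_0^{e'_0} \cdots x_{n-1}^{e'_{n-1}} $$
for distinct $e, e' \in \{0,1\}^n$. Let $i \leq j$ be the first and last positions at which $e$ and $e'$ differ. Cancelling, we get $x_j \in \IP{x_i, \ldots, x_{j-1}}$ and $x_i \in \IP{x_{i+1}, \ldots, x_j}$. Conjugating these relations by powers of $z$ shows that every $x_l$ lies in $\IP{x_i, \ldots, x_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
We may assume that $\chi$ is defined on a finite index normal subgroup $N$. Since $\chi$ is arbitrary, it is enough to detect $-\chi$.

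{\bf Step I: the generators.}
By Lemma \ref{lem:kernel}, $K = \ker\chi$ has a finite generating set $B$, and we take $1 \in B$. Let $t$ be given by Lemma \ref{lem:dominant}. Choose a positive integer $k$ such that $k \geq \|\chi\|_S$ and $k \geq |\chi_a(b)|$ for all $a \in G$ and $b \in B$. Put
$$ M = k\chi(t) , \qquad U = \{ bt^k \ : \ b \in B \} , \qquad T = S \cup U \cup U^{-1} . $$
The subgroup $L = \IP{U} = K\IP{t^k}$ has finite index in $G$, and $\chi = M$ on $U$.

We have $|\chi_a(u)| \leq M$ for all $a \in G$ and $u \in U$. This is clear if $\chi_a = \pm\chi$. Otherwise $|\chi_a(t)| \leq \chi(t) - 1$, so $|\chi_a(bt^k)| \leq k + k(\chi(t) - 1) = M$.

Suppose that $x \in N$ is a product of $j$ letters from $U \cup U^{-1}$ and $n - j$ letters from $S$, in some order. Moving the letters from $S$ to the right, we write $x$ as a product of $j$ conjugates of elements of $U \cup U^{-1}$, followed by an element $w$ with $|w|_S \leq n - j$. Since $N$ is normal, $w \in N$. Thus $\chi(x) \leq jM + (n-j)\|\chi\|_S \leq nM$. Writing $\psi = \chi/M$, we have shown that
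\begin{equation} \label{eqn:calibration}
\psi(x) \leq |x|_T \qquad \text{for all } x \in N .
\end{equation}
Let $P$ be the monoid generated by $U$. As $\psi = 1$ on $U$, \eqref{eqn:calibration} implies that every positive word in $U$ is a $d_T$-geodesic, and that $|p|_T = \psi(p)$ for $p \in P$.

{\bf Step II: the ray.}
We claim that $pP \cap qP \neq \emptyset$ for all $p,q \in P$ (the Ore condition). We may assume that $p,q \neq 1$. Take two distinct positive words with the same value at $(p,q)$. Since $\psi(p), \psi(q) > 0$, neither is a prefix of the other. After their longest common prefix is cancelled, they begin with different letters, which proves the claim.

Consequently $P^{-1}P \subset PP^{-1}$, so $PP^{-1}$ is a subgroup and equals $L$. Enumerate $P = \{p_1, p_2, \ldots\}$, put $x_0 = 1$, and choose $x_n \in x_{n-1}P \cap p_nP$ inductively. If $u = pq^{-1} \in L$ with $p,q \in P$, then $pP \subset uP$. Hence
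\begin{equation} \label{eqn:cofinal}
\text{for every $u \in L$, we have $x_n \in uP$ for all large $n$.}
\end{equation}
In particular $\psi(x_n) \to \infty$. The points $x_n$ lie, in order, on an infinite path with steps in $U$. By Step I this path is a geodesic ray.

{\bf Step III: the limit.}
Define
$$ h(y) = \inf_{u \in L} \big( d_T(u,y) - \psi(u) \big) , $$
which is at least $-|y|_T$ by \eqref{eqn:calibration}. For the metric $d_T$ we have $b_{x_n}(y) = d_T(x_n,y) - \psi(x_n) \geq h(y)$. On the other hand, if $u \in L$ and $x_n \in uP$, then $d_T(u,x_n) = \psi(x_n) - \psi(u)$, and so
$$ b_{x_n}(y) \leq d_T(u,y) - \psi(u) . $$
By \eqref{eqn:cofinal} we conclude that $b_{x_n} \to h$. Thus $h$ is a Busemann point. Its definition gives $h(vy) = h(y) - \psi(v)$ for $v \in L$. So $h$ is fixed by the finite index subgroup $L$, and $h|_L = -\chi/M$.
\end{proof}

\section{Virtually nilpotent groups} \label{scn:nilp}

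We turn to Theorem \ref{thm:nilp}, where the generating set may not be changed. The cycles of Lemma \ref{lem:cycles} can be based at different cosets, so each switch from one to another may cost a bounded amount of length. We adapt the commutator argument of \cite[Section 4]{Walsh} so that the number of switches stays bounded.

\begin{lemma} \label{lem:excess}
Let $H$ be a nilpotent group generated by a finite set $U$. Let $e : H \to [0,\infty)$ satisfy $e(xy) \leq e(x) + e(y)$, and assume that $e(u^n) \leq C$ for all $u \in U$ and $n \geq 0$.

There is a constant $L$ such that for every finite $F \subset H$, some $x \in H$ satisfies $e(xy) \leq L$ for all $y \in F$.
\end{lemma}

\begin{proof}
Let $H = H_1 \geq H_2 \geq \cdots$ be the lower central series.

{\bf Step I.}
We show that for each $i \geq 1$ there is a constant $C_i$ with the following property: for every finite $Z \subset H_i$ there is $w \in H$ such that each coset $wzH_{i+1}$, $z \in Z$, contains an element at which $e \leq C_i$. Congruences below are modulo $H_{i+1}$.

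For $i = 1$, write each $z \in Z$ as $z \equiv \prod_{u \in U} u^{n_u}$, and let $m$ bound the absolute values of all exponents that occur. With $w = \prod_u u^m$ we have $wz \equiv \prod_u u^{m + n_u}$. So we may take $C_1 = C \cdot \# U$.

For $i \geq 2$, the group $H_i/H_{i+1}$ is central in $H/H_{i+1}$. It is generated by finitely many commutators $\zeta_j = u_j^{-1} v_j^{-1} u_j v_j$ with $u_j \in U$ and $v_j \in H_{i-1}$, which we fix independently of $Z$. For $|n| \leq m$,
$$ v_j^{-1} u_j^{m+n} v_j u_j^{m-n} = (u_j\zeta_j)^{m+n} u_j^{m-n} \equiv u_j^{2m} \zeta_j^{m} \cdot \zeta_j^{n} . $$
The value of $e$ at the left-hand side is at most $e(v_j^{-1}) + e(v_j) + 2C$. Write each $z \in Z$ as $z \equiv \prod_j \zeta_j^{n_j}$, and let $m$ bound all the $|n_j|$. The property then holds with
$$ w = \prod_j u_j^{2m}\zeta_j^m \qquad \text{and} \qquad C_i = \sum_j \big( e(v_j^{-1}) + e(v_j) + 2C \big) . $$

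{\bf Step II.}
Fix $F$, and let $L_i = e(1) + C_1 + \cdots + C_i$. We prove by induction on $i \geq 0$ that there is $x \in H$ such that each coset $xyH_{i+1}$, $y \in F$, contains an element at which $e \leq L_i$.

For $i = 0$ take $x = 1$. Suppose that $x$ works for $i - 1$, and write $xy = p_y z_y$ with $e(p_y) \leq L_{i-1}$ and $z_y \in H_i$. Let $w$ be given by Step I for $Z = \{ z_y : y \in F \}$. Since $z_y$ is central modulo $H_{i+1}$, we have $wxy \equiv (wz_y)p_y$. So $wx$ works for $i$.

The lemma follows by taking $i$ with $H_{i+1} = \{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
(1) Let $G_0 \leq G$ be a nilpotent subgroup of finite index. It is infinite and finitely generated, so $\Hom(G_0,\R) \neq 0$. Let $u_i, l_i, C$ be given by Lemma \ref{lem:cycles} for $G_0$. The unit ball of the norm $\|\cdot\|_S$ on $\Hom(G_0,\R)$ is the polytope defined by the inequalities $\chi(u_i) \leq l_i$. Let $\chi$ be a vertex of this polytope, and put
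$$ U = \{ u_i \ : \ \chi(u_i) = l_i \} , \qquad H = \IP{U} . $$
No non-zero $\eta \in \Hom(G_0,\R)$ vanishes on $U$, since otherwise $\chi \pm \delta\eta$ would lie in the polytope for small $\delta$. So the image of $H$ in the Abelianization of $G_0$ has finite index. A subgroup of a finitely generated nilpotent group with this property has finite index \cite[Lemma 3.2]{Walsh}. Thus $\chi|_H$ is a virtual homomorphism of norm $1$.

The function $e(x) = |x| - \chi(x)$ on $H$ satisfies the assumptions of Lemma \ref{lem:excess}. So there are $x_n \in H$ such that
\begin{equation} \label{eqn:excess}
0 \leq e(x_n y) \leq L \qquad \text{for all $y \in H$ with $|y| \leq n$.}
\end{equation}
Pass to a subsequence along which $b_{x_n^{-1}}$ converges to a function $h$. For $y \in H$ we have $b_{x_n^{-1}}(y) - \chi(y) = e(x_ny) - e(x_n)$, so $|h - \chi| \leq L$ on $H$. In particular $h$ is unbounded from below. Hence $h \in \p(G,d_S)$ and $|x_n| \to \infty$.

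(2) Let $N, f, g, \ell$ be as in the proof of Lemma \ref{lem:gauge}, applied to $\chi|_H$. The function $\theta(y) = |y| - \ell(y) + \ell(1)$ is symmetric, non-negative and $2$-Lipschitz. Taking $a = 1$ in \eqref{eqn:gauge} gives $\ell(u) \geq \chi(u) + f(1) - g(1)$ for $u \in H$, so $\theta - e$ is bounded from above on $H$. Every element of $G$ is within bounded distance of $H$. Hence, by \eqref{eqn:excess}, there is an integer $K \geq 1$ such that for each $y \in G$ we have $\theta(x_ny) \leq K$ for all large $n$.

Set $|1|_D = 0$ and
$$ |y|_D = |y| + 2K - \min\{\theta(y), K\} \qquad \text{for } y \neq 1 . $$
The added term is symmetric and lies in $[K,2K]$, so $D(x,y) = |x^{-1}y|_D$ is a metric. It is a Banach metric by \eqref{eqn:rough}. Along a subsequence, the limit
$$ h'(y) = \lim_n \big( |x_ny|_D - |x_n|_D \big) = \lim_n \big( \ell(x_ny) - \ell(x_n) \big) $$
exists. It is at bounded distance from $h$, so it belongs to $\p(G,D)$. We show that it is fixed by $N$.

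We may assume that all $x_n$ lie in one coset of $N$. Then the functions
$$ y \mapsto f(ax_ny) - f(ax_n) \qquad \text{and} \qquad y \mapsto g(ax_n) - g(ax_ny) $$
do not depend on $n$, and are fixed by $N$. List them as $\varphi_1, \ldots, \varphi_r$, with $a$ running over coset representatives of $N$. By \eqref{eqn:gauge},
$$ \ell(x_ny) - \ell(x_n) = \max_j \big( \varphi_j(y) + c_{j,n} \big) $$
for some constants with $\max_j c_{j,n} = 0$. Along a further subsequence $c_{j,n} \to c_j \in [-\infty,0]$, and $h'$ is the maximum of the functions $\varphi_j + c_j$ with $c_j$ finite. For each such $j$, the homomorphism $(\varphi_j - \chi)|_N$ is bounded from above, because $h' - \chi$ is bounded on $N$. So it vanishes. It follows that $h'(uy) = \chi(u) + h'(y)$ for all $u \in N$ and $y \in G$.
\end{proof}

\section{No detection in the planar lamplighter group} \label{scn:lamp}

In this section $G = (\Z/2\Z) \wr \Z^2 = \Lambda \rtimes \Z^2$, where $\Lambda$ is the group of finitely supported functions $\Z^2 \to \Z/2\Z$. The product is $(\lambda,p)(\mu,q) = (\lambda + \tau_p\mu, p+q)$, where $\tau_p$ is translation by $p$. Let $Q_r = [-r,r]^2 \cap \Z^2$, and let $\Lambda_r \leq \Lambda$ be the finite subgroup of functions supported in $Q_r$.

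Lighting all the lamps in a square costs an amount proportional to its area, while bypassing the square costs only an amount proportional to its perimeter. The next lemma makes this precise for arbitrary generators. Its parity argument is the usual patching device for travelling salesman tours, as in \cite{Arora}.

\begin{lemma} \label{lem:lamp}
For every finite symmetric generating set $S$ of $G$ there are $c, C > 0$ with the following property. For all $x \in G$ and all integers $r \geq 1$, there exist $\alpha, \beta \in \Lambda_r$ such that
$$ |\alpha x| - |\beta x| \geq cr^2 - Cr . $$
\end{lemma}

\begin{proof}
Form an undirected multigraph on $\Z^2$ as follows. For each $v \in \Z^2$ and $s = (\mu,q) \in S$, take an edge joining $v$ and $v + q$, with label $\tau_v\mu$. We say that this edge is {\em based} at $v$. Crossing it backwards corresponds to the generator $s^{-1}$ and changes the lamps in the same way, since $\Lambda$ has exponent $2$. So $|(\lambda,p)|$ is the least length of a walk from $0$ to $p$ whose labels sum to $\lambda$.

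We also use {\em auxiliary} edges: the nearest neighbor edges of $\Z^2$, with label $0$, and a loop at each $v$, with label the indicator of $v$. There is a constant $K$ such that each auxiliary edge can be replaced by a walk of length at most $K$ with the same endpoints and label sum. Choose $R \geq 1$ such that $\mu \in \Lambda_R$ and $q \in Q_R$ for all $(\mu,q) \in S$. Implicit constants below depend only on $S$.

Let $x = (\lambda,p)$. Choose $\alpha \in \Lambda_r$ such that $\lambda + \alpha = 1$ on $Q_r$, and let $W$ be a shortest walk for $\alpha x = (\lambda + \alpha, p)$, without auxiliary edges. Call an edge {\em inner} if it is based in $Q_{r+R}$. The endpoints of an inner edge, and the support of its label, lie in $Q_{r+2R}$. For any other edge of $W$ they lie outside $Q_r$. A label is supported on at most $\# Q_R$ points, so $W$ crosses inner edges at least $\# Q_r / \# Q_R$ times.

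Delete all these crossings, and let $W'$ be the remaining multiset of edges. It is a union of subwalks of $W$, each starting in the annulus $A = Q_{r+2R} \setminus Q_r$. This annulus is connected in $\Z^2$ and has $O(r)$ points. So there is a tree $Y$ of $O(r)$ auxiliary edges that contains $A$ and $0$, and also contains $p$ if $p \in Q_{r+2R}$. The union of $W'$ and $Y$ is connected, and contains both $0$ and $p$.

In a walk from $0$ to $p$, the set of vertices of odd degree is $\{0\} \triangle \{p\}$. Let $Z$ be the set of vertices whose degree in $W'$ does not have this parity. It is the set of odd vertices of the deleted multiset, so it has even size and lies in $Q_{r+2R}$. Vertices of $Q_r$ have degree $0$ in $W'$, so $Z \cap Q_r \subset \{0,p\}$. Thus all points of $Z$ are vertices of $Y$. Pair them up, and add the connecting paths in $Y$ modulo $2$. This gives a set $Y'$ of edges of $Y$ whose set of odd vertices is $Z$.

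Add to $W'$ one copy of each edge of $Y'$ and two copies of every other edge of $Y$. The resulting multigraph is connected and has the required parities. Its label sum agrees with $\lambda$ outside $Q_{r+2R}$. By adding at most one auxiliary loop at each point of $A$, we make the label sum equal to $\lambda + \beta$ for some $\beta \in \Lambda_r$. By Euler's theorem, some walk from $0$ to $p$ uses each edge of this multigraph exactly once. We have added $O(r)$ auxiliary edges, so
$$ |\beta x| \leq |\alpha x| - \frac{\# Q_r}{\# Q_R} + K \cdot O(r) , $$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lamp}]
Every $\alpha \in \Lambda$ is its own inverse, so for the metric $d_S$ we have $b_x(\alpha) = |\alpha x| - |x|$. By Lemma \ref{lem:lamp}, the maximum and minimum of $b_x$ on $\Lambda_r$ differ by at least $cr^2 - Cr$. Since $\Lambda_r$ is finite, the same is true for any pointwise limit of such functions. Hence every element of $\p(G,d_S)$ is unbounded on $\Lambda$. By \eqref{eqn:rough}, so is every element of $\p(G,D)$.

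Suppose that $h \in \p(G,D)$ is fixed by a finite index subgroup $H$. Then $h|_H$ is a homomorphism to $\Z$, so it vanishes on the torsion group $H \cap \Lambda$. Thus $h(u\alpha) = h(\alpha)$ for all $u \in H \cap \Lambda$ and $\alpha \in \Lambda$. As $H \cap \Lambda$ has finite index in $\Lambda$, the function $h$ takes only finitely many values on $\Lambda$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGW}
M.~Akian, S.~Gaubert, and C.~Walsh.
\newblock The max-plus Martin boundary.
\newblock {\em Documenta Mathematica}, 14:195--240, 2009.

\bibitem{Arora}
S.~Arora.
\newblock Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
\newblock {\em Journal of the ACM}, 45(5):753--782, 1998.

\bibitem{BF20}
U.~Bader and V.~Finkelshtein.
\newblock On the horofunction boundary of discrete Heisenberg group.
\newblock {\em Geometriae Dedicata}, 2020. doi:10.1007/s10711-020-00513-x.

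\bibitem{BRY}
C.~Bodart, L.~Ron-George, and A.~Yadin.
\newblock Groups with a finite Busemann boundary are virtually cyclic.
\newblock arXiv:2511.20495, 2025.

\bibitem{BT24}
C.~Bodart and K.~Tashiro.
\newblock Horofunctions on the Heisenberg and Cartan groups.
\newblock arXiv:2407.11943, 2024.

\bibitem{Develin}
M.~Develin.
\newblock Cayley compactifications of abelian groups.
\newblock {\em Annals of Combinatorics}, 6(3):295--312, 2002.

\bibitem{Grigorchuk90}
R.~I. Grigorchuk.
\newblock On growth in group theory.
\newblock In {\em Proceedings of the International Congress of Mathematicians}, volume~1, pages 325--338, 1990.

\bibitem{Gromov81}
M.~Gromov.
\newblock Groups of polynomial growth and expanding maps.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 53:53--78, 1981.

\bibitem{JK}
K.~Jones and G.~A. Kelsey.
\newblock The horofunction boundary of the lamplighter group $L_2$ with the Diestel--Leader metric.
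\newblock arXiv:1410.8836, 2014.

\bibitem{Karlsson}
A.~Karlsson.
\newblock Ergodic theorems for noncommuting random products.
\newblock Lecture notes, 2008.

\bibitem{LMR}
P.~Longobardi, M.~Maj, and A.~H. Rhemtulla.
\newblock Groups with no free subsemigroups.
\newblock {\em Transactions of the American Mathematical Society}, 347(4):1419--1427, 1995.

\bibitem{Milnor68}
J.~Milnor.
\newblock Growth of finitely generated solvable groups.
\newblock {\em Journal of Differential Geometry}, 2(4):447--449, 1968.

\bibitem{Robinson}
D.~J.~S. Robinson.
\newblock {\em A Course in the Theory of Groups}.
\newblock Springer, second edition, 1996.

\bibitem{RY24}
L.~Ron-George and A.~Yadin.
\newblock Detecting virtual homomorphisms via Banach metrics.
\newblock arXiv:2408.11543, 2024.

\bibitem{Rosset}
S.~Rosset.
\newblock A property of groups of non-exponential growth.
\newblock {\em Proceedings of the American Mathematical Society}, 54:24--26, 1976.

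\bibitem{TY16}
M.~Tointon and A.~Yadin.
\newblock Horofunctions on graphs of linear growth.
\newblock arXiv:1608.03727, 2016.

\bibitem{Walsh}
C.~Walsh.
\newblock The action of a nilpotent group on its horofunction boundary has finite orbits.
\newblock {\em Groups, Geometry, and Dynamics}, 5(1):189--206, 2011.

\end{thebibliography}

\end{document}
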